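\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\brec}{\overline{\mathrm{rec}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\bar{\mathbb{Q}}_{\ell}}

\begin{document}
\title[Non-Galois base change]{Non-Galois base change and the Local Langlands Correspondence for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a character identity for base change along the tamely ramified extensions $E/F$ of $p$-adic fields that cyclic base change cannot reach. Up to an explicit sign, the character of the base change of a totally ramified supercuspidal representation $\pi$ of $\GL_m(F)$ agrees, on prime elements of $\GL_m(E)$, with the character of the generalized Steinberg representation $\St_e(\pi)$ of $\GL_{me}(F)$, where $e=[E:F]$ is prime to $m$. There is a similar identity for automorphic induction.

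It follows that, for all $p$ and $n$, the Local Langlands Correspondence is characterized by identities between characters, with no reference to $\epsilon$-factors or to cohomology. We also show that the axioms isolated by Scholze in \cite{Scholze}, which involve only cyclic extensions, do not characterize it for any $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that the Local Langlands Correspondence for $\GL_n$ is determined by harmonic analysis alone. What was missing for this is a character identity for extensions that are not Galois.

Let $F$ be a finite extension of $\mathbb{Q}_p$ whose residue field has $q$ elements, and write $\pi\mapsto\sigma(\pi)$ for the correspondence of Harris-Taylor, \cite{HT}, and Henniart, \cite{HenniartLLC}. Henniart characterized it by $L$- and $\epsilon$-factors of pairs, \cite{HenniartUniqueness}, and Scholze by test functions built from the cohomology of deformation spaces of $p$-divisible groups, \cite{Scholze}. One would like a characterization of the kind available for the Jacquet-Langlands correspondence, in which only characters appear.

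Section 12 of \cite{Scholze} takes a step in this direction. A \emph{functorial extension of class-field theory} is a rule $\sigma'$, defined for all $F$ and $n$ and natural in $F$, which assigns $n$-dimensional semisimple representations of $W_F$ to irreducible representations of $\GL_n(F)$, subject to five conditions:
\begin{enumerate}
\item[(i)] for $n=1$ it is class-field theory;
\item[(ii)] it turns normalized parabolic induction into direct sum;
\item[(iii)] it commutes with twisting by characters;
\item[(iv)] it turns base change along a cyclic extension of prime degree, as defined by Shintani's character identity in \cite{AC}, into restriction;
\item[(v)] if $\sigma'(\pi)$ is unramified, then $\pi$ has an Iwahori-fixed vector.
\end{enumerate}
Scholze proves that any such $\sigma'$ maps the supercuspidal representations bijectively onto the irreducible ones. To show that his bijection preserves $\epsilon$-factors, however, he returns to number fields and uses Harris' non-Galois automorphic induction, \cite{Harris}. The difficulty is already present for the octahedral representations of $W_{\mathbb{Q}_2}$, which become monomial over a non-normal cubic extension, cf. \cite{Kutzko}, \cite{JPSS}. Such an extension has no automorphism with which to twist a character.

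Our observation is that no twisting is needed if one passes to a larger group. Let $E/F$ be totally ramified of degree $e$, so that $\GL_m(E)\subset\GL_{me}(F)$. Call $g\in\GL_m(E)$ \emph{prime} if its characteristic polynomial is Eisenstein. It is then prime in $\GL_{me}(F)$ as well. Call a supercuspidal representation $\pi$ \emph{totally ramified} if it is fixed by no nontrivial unramified twist; equivalently, $\sigma(\pi)$ is irreducible on inertia. Such a $\pi$ is determined among supercuspidal representations by the values of its character $\Theta_\pi$ on prime elements. We define the base change $\pi_E$ and the automorphic induction $I_E^F(\pi)$ by restricting, resp. inducing, the parameter. Finally, $\St_e(\pi)$ is the discrete series representation with supercuspidal support $\pi|\det|^{(1-e)/2},\ldots,\pi|\det|^{(e-1)/2}$.

\begin{thm}\label{MainBC}
Let $\pi$ be a totally ramified supercuspidal representation of $\GL_m(F)$, and let $E/F$ be totally ramified of degree $e$ prime to $pm(q-1)$. Then $\pi_E$ is totally ramified supercuspidal, and for all prime $g\in\GL_m(E)$,
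\[
\Theta_{\pi_E}(g)=\Big(\frac qe\Big)^{m-1}\,\Theta_{\St_e(\pi)}(g)\ ,
\]
where $(\frac qe)$ is the Jacobi symbol.
\end{thm}

Every tame extension is obtained from a tower of cyclic extensions and a totally ramified extension whose degree is prime to $p(q-1)$, for the relevant $q$. So this is exactly the tame case that \cite{AC} leaves open. For example, the non-normal cubic base change of an octahedral representation of $\GL_2(\mathbb{Q}_2)$ can be read off from a character of $\GL_6(\mathbb{Q}_2)$.

For a representation $\rho$ of a Weil group, let $s(\rho)$ be the Swan conductor of $\rho\otimes\rho^\vee$.

\begin{thm}\label{MainAI}
Let $E/F$ be totally ramified, of degree a power of a prime $\ell\nmid pm(q-1)$. Let $\pi$ be a supercuspidal representation of $\GL_m(E)$ with parameter $\rho$, and assume that $\Ind_{W_E}^{W_F}\rho$ is irreducible on inertia. Then for all prime $g\in\GL_m(E)$,
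\[
\Theta_{I_E^F(\pi)}(g)=\epsilon\,\Theta_\pi(g)\ ,
\]
where $\epsilon=\pm1$ is determined by $\epsilon\equiv q^{(s(\Ind\rho)-s(\rho))/2}\bmod\ell$.
\end{thm}

Both statements make sense for any functorial extension $\sigma'$ of class-field theory, once $\rho$, $\pi_E$ and $I_E^F(\pi)$ are defined by means of $\sigma'$. This leads to the characterization we are after.

\begin{thm}\label{MainUnique}
Consider the functorial extensions $\sigma'$ of class-field theory for which $\det\sigma'(\pi)$ is always the central character of $\pi$.
\begin{enumerate}
\item[{\rm (a)}] Exactly one of them satisfies the identities of Theorems \ref{MainBC} and \ref{MainAI}, namely the Local Langlands Correspondence.
\item[{\rm (b)}] For every $p$, there is one which is not the Local Langlands Correspondence.
\end{enumerate}
\end{thm}

The closest earlier work is that of Bushnell and Henniart. In \cite{BHLifting}, they use types and the Glauberman correspondence to lift totally wild supercuspidal representations along arbitrary tame extensions, and they show in \cite{BHDH} that the resulting correspondence agrees with $\sigma$ up to an unramified twist. In \cite{BHEffective}, they reduce the general correspondence to the totally wild case, again up to a twist that is not completely determined. The Galois-theoretic reductions in our proof of Theorem \ref{MainUnique}(a) are theirs in substance. For $m=1$, Theorem \ref{MainAI} is a form of their computation of the rectifier, \cite{BHTame}, and its cyclic analogue is due to Henniart-Herb, \cite{HH}. The identities above involve no types and leave no twist undetermined. Part (b) of Theorem \ref{MainUnique} is proved by means of unramified twists, so this last point is essential.

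Let us describe the proof. The introduction of \cite{Scholze} suggests that regarding a formal $\cO_E$-module as a formal $\cO_F$-module should have to do with automorphic induction. If $E=F(\gamma)$ with $\gamma^e\in F$, this functor identifies the Lubin-Tate tower of $E$ with the fixed locus of $(\gamma,\gamma)$ in the Lubin-Tate tower of $F$. When $e$ is a power of $\ell$, an argument of Deligne-Lusztig, \cite{DL}, compares the $\ell$-adic cohomology of the two towers. The result, Theorem \ref{Descent}, relates characters exactly, but sees Weil group representations only modulo $\ell$. It does express automorphic induction. Base change enters because
\[
\Ind_{W_E}^{W_F}(\rho|_{W_E})\equiv\rho\otimes(1+\nu+\ldots+\nu^{e-1})\bmod\ell\ ,
\]
where $\nu$ is the inverse of the cyclotomic character, and the right-hand side is a twist of the parameter of $\St_e(\pi)$. The representations at hand are rigid enough modulo $\ell$ that we can then return to characteristic $0$.

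The principle that fixed points of an automorphism of order $\ell$ realize functoriality modulo $\ell$ is due to Treumann-Venkatesh, \cite{TV}. Feng, \cite{Feng}, established it for the Fargues-Scholze correspondence, and Cotner-Feng, \cite{CF}, used it to compute parameters of Yu's supercuspidal representations. Theorem \ref{Descent} is a version of this principle for characters. We prove it directly.

We should say what is not achieved. We characterize the correspondence but do not construct it: The proof uses the cohomology of the Lubin-Tate tower, which is computed by global methods. We also obtain no identity for wildly ramified non-Galois extensions. Base change along those is determined only indirectly, through Theorem \ref{MainUnique}.

The paper is organized as follows. Section 2 collects facts about totally ramified representations. Section 3 contains the geometric argument, and Section 4 deduces Theorems \ref{MainBC} and \ref{MainAI}. The two parts of Theorem \ref{MainUnique} are proved in Sections 5 and 6.

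{\bf Notation.} We write $P\subset I_F\subset W_F$ for the wild inertia, inertia and Weil groups. Uniformizers correspond to geometric Frobenius elements, and $\nu$ is the unramified character with value $q$ on them. A representation of $W_F$ is called totally ramified if it is irreducible on $I_F$. As in \cite{Scholze}, we put $\rec(\pi)=\sigma(\pi)\otimes\nu^{(n-1)/2}$ and ignore the monodromy operator. Let $A_k=1+\nu+\ldots+\nu^{k-1}$.

For a prime $\ell\neq p$, we fix an isomorphism $\Ql\cong\mathbb{C}$. A bar over a representation denotes its semisimplified reduction modulo $\ell$. The $p$-part of an integer $N$ is written $N_p$.

\section{Totally ramified representations}

Let $D$ be the central division algebra over $F$ of invariant $\frac1n$, with valuation $v:D^\times\to\Z$ and group of principal units $U_D$. For an irreducible representation $\rho=\sigma(\pi)$ of $W_F$ of dimension $n/k$, let $R=R_F(\rho,k)$ be the representation of $D^\times$ which corresponds to $\St_k(\pi)$ under the Jacquet-Langlands correspondence, \cite{DKV}. Thus $\Theta_R=(-1)^{n-1}\Theta_{\St_k(\pi)}$ on matching regular elliptic elements, and every irreducible representation of $D^\times$ arises from a unique pair $(\rho,k)$. We put
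\begin{equation}\label{RecFormula}
\rec(R)=\rec(\St_k(\pi))=\rho\otimes\nu^{(n-k)/2}A_k\ .
\end{equation}
Prime elements of $\GL_n(F)$ match the elements of $D^\times$ of valuation $1$, which we also call prime. If $R$ is trivial on some $z\in F^\times$ of positive valuation, then $R$ and $\rho$ have finite image, so that $R$ and $\rec(R)$ can be reduced modulo $\ell$.

\begin{lem}\label{DivisionAlgebra}
Let $R=R_F(\rho,k)$, where $\rho$ is totally ramified.
\begin{enumerate}
\item[{\rm (i)}] We have $\dim R=\dfrac{q^n-1}{q^k-1}\,q^{(k^2s(\rho)-n+k)/2}$.
\item[{\rm (ii)}] The restriction of $R$ to $\cO_D^\times$ is irreducible. Its restriction to $U_D$ is a sum of distinct irreducible representations of dimension $(\dim R)_p$.
\item[{\rm (iii)}] No other irreducible representation has the same character as $R$ on prime elements.
\item[{\rm (iv)}] Assume that $R$ is trivial on $z$, and that $\ell\nmid p(q^k-1)$. Then $\overline R$ is irreducible. The irreducible representations of $D^\times/z^\Z$ whose reduction contains $\overline R$ are the twists of $R$ by unramified characters of $D^\times/z^\Z$ of $\ell$-power order.
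\end{enumerate}
\end{lem}

\begin{proof}
The dimension of $R$ is the ratio of the formal degrees of $\St_k(\pi)$ and of the Steinberg representation, \cite{DKV}. By \cite[Section 3]{HII}, this is the ratio of the absolute values of their adjoint $\gamma$-factors at $0$. For the Steinberg representation of $\GL_n(F)$, that absolute value is
\[
c_n=q^{(n^2-n)/2}\frac{1-q^{-1}}{1-q^{-n}}\ .
\]
For $\St_k(\pi)$ it is $c_k\,q^{(n^2-k^2+k^2s(\rho))/2}$, because the trace zero part of $\rho\otimes\rho^\vee$ has no inertia invariants. This gives (i).

Since $\rho$ is fixed by no nontrivial unramified twist, neither is $R$. Hence $R$ is irreducible on $\cO_D^\times$. The quotient $\cO_D^\times/U_D$ is cyclic of order prime to $p$, and $U_D$ is a pro-$p$-group, so the rest of (ii) is Clifford theory.

For (iii), let $R_1$ be irreducible. The mean value of $\Theta_{R_1}(g)\Theta_R(g^{-1})$ over all prime $g$ is the trace of a prime element on $\mathrm{Hom}_{\cO_D^\times}(R,R_1)$. It vanishes unless $R_1=R\otimes\chi$ with $\chi$ unramified, and then it is the value of $\chi$ on a prime element. So it equals $1$ only for $R_1=R$.

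In (iv), part (i) shows that $\dim R$ has the same $\ell$-part as $q^n-1$. Hence $R|_{\cO_D^\times}$ has $\ell$-defect zero. Its reduction is therefore irreducible, and occurs in the reduction of no other irreducible representation of $\cO_D^\times$. So if $\overline R_1$ contains $\overline R$, then $R_1=R\otimes\chi$ with $\chi$ unramified, and Schur's lemma gives $\overline\chi=1$.
\end{proof}

There is a similar rigidity on the Galois side.

\begin{lem}\label{GaloisRigid}
Let $\rho$ be a totally ramified representation of $W_F$.
\begin{enumerate}
\item[{\rm (i)}] The restriction $\rho|_P$ is multiplicity free, and $\rho=\Ind_{W_T}^{W_F}\rho_0$, where $T/F$ is totally and tamely ramified and $\rho_0|_P$ is irreducible.
\item[{\rm (ii)}] Assume that $\rho$ has finite image and that $\ell\nmid p(q^k-1)$. Then $\overline\rho|_{I_F}$ is irreducible. If $\rho_1$ is an irreducible representation of $W_F$ with finite image, $\dim\rho_1$ divides $k\dim\rho$, and $\overline\rho_1|_{I_F}$ contains $\overline\rho|_{I_F}$, then $\rho_1$ is an unramified twist of $\rho$.
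\end{enumerate}
\end{lem}

\begin{proof}
As $I_F/P$ is procyclic, $\rho|_P$ is multiplicity free, and $I_F$ permutes its constituents transitively. Taking for $W_T$ the stabilizer of one of them proves (i). These constituents stay irreducible and distinct modulo $\ell$, so $\overline\rho|_{I_F}$ is irreducible.

The representation $\rho_1$ contains $\rho_0|_P$. By Clifford theory, $\rho_1=\Ind_{W_T}^{W_F}(\rho_0\otimes\theta)$ for an irreducible representation $\theta$ of $W_T/P$, and $\dim\theta$ divides $k$. The restriction of $\theta$ to $I_T$ is a sum of characters $\theta_i$ whose orders divide $q^k-1$, and so are prime to $\ell$. The constituents of $\overline\rho_1|_{I_F}$ are the $\Ind_{I_T}^{I_F}(\overline\rho_0\otimes\overline\theta_i)$. By assumption some $\overline\theta_i$ is trivial, hence so is $\theta_i$. Thus $\theta$ is an unramified character, and it extends to $W_F$.
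\end{proof}

\section{Descent of characters: Geometry}\label{Geometry}

In this section, $\ell\neq p$ is a prime and $E/F$ is totally ramified of degree $e=\ell^a$. Choose uniformizers with $\varpi_E^e=\varpi$, and let $\gamma$ be a power of $\varpi_E$ with exponent prime to $\ell$. Let $m\geq1$ and $n=me$.

Let $\mathbb{H}$ be the one-dimensional formal $\cO_E$-module of height $m$ over $\bar{\mathbb{F}}_q$. It is also the one-dimensional formal $\cO_F$-module of height $n$. Its algebra of $F$-linear quasi-endomorphisms is $D$. The $E$-linear ones form the centralizer $B$ of $E$ in $D$, which has invariant $\frac1m$ over $E$, and whose valuation is the restriction of $v$. Put
\[
G=D^\times/\varpi^\Z\ ,\qquad H=B^\times/\varpi^\Z\ .
\]
These groups are profinite, $\gamma$ has order $e$ in $G$, and $H$ is its centralizer.

An element of $H$ is $\ell$-regular if its image in every finite quotient has order prime to $\ell$. Such elements form an open and closed subset. The Brauer characters $\phi$ of the irreducible smooth $\bar{\mathbb{F}}_\ell$-representations of $H$ are a basis of the locally constant class functions on this subset. So for $R$ in $\Irr(G)$ or in $\Irr(H)$, we can define Brauer's generalized decomposition numbers by
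\[
\Theta_R(\gamma u)=\sum_\phi d(R,\phi)\,\phi(u)\qquad\text{for all $\ell$-regular }u\in H\ .
\]
For $R'\in\Irr(H)$, the number $|d(R',\phi)|$ is the multiplicity of $\phi$ in $\overline{R'}$, as $\gamma$ is central in $H$.

\begin{lem}\label{Finiteness}
For each $\phi$, only finitely many $R$ in $\Irr(G)$ or in $\Irr(H)$ have $d(R,\phi)\neq0$.
\end{lem}

\begin{proof}
Let $U\subset U_D$ be an open normal subgroup of $G$ such that $\phi$ factors through $H/(H\cap U)$. Any $R'$ whose reduction contains $\phi$ factors through the same quotient, since $U$ is pro-$p$. For the same reason, this quotient is the centralizer of $\gamma$ in $G/U$. Brauer's orthogonality relations, \cite[Chapter 5]{Navarro}, give
\[
\sum_{R\in\Irr(G/U)}|d(R,\phi)|^2=\sum_{R'\in\Irr(H)}|d(R',\phi)|^2\ .
\]
The right-hand side does not change when $U$ shrinks. Hence $d(R,\phi)=0$ unless $R$ is trivial on $U$.
\end{proof}

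The goal of this section is the following refinement of the last formula.

\begin{thm}\label{Descent}
For each $\phi$,
\[
\sum_{R\in\Irr(G)}|d(R,\phi)|^2\,[\brec(R)]=\sum_{R'\in\Irr(H)}|d(R',\phi)|^2\,[\Ind_{W_E}^{W_F}\brec(R')]
\]
in the Grothendieck group, with real coefficients, of $\bar{\mathbb{F}}_\ell$-representations of $W_F$.
\end{thm}

We recall the Lubin-Tate tower $(\cM_K)$, indexed by the compact open subgroups $K\subset\GL_n(F)$, cf. \cite{RZ}, \cite{Strauch}. These are smooth rigid spaces over the completed maximal unramified extension $\breve F$, with a Weil descent datum. Let $C$ be the completion of $\bar F$. A point of $\cM_\infty(C)=\varprojlim\cM_K(C)$ is an isogeny class of triples $(\mathcal{H},\iota,\alpha)$. Here $\mathcal{H}$ is a formal $\cO_F$-module over $\cO_C$, $\iota$ is a quasi-isogeny from $\mathbb{H}$ to $\mathcal{H}$ modulo a pseudo-uniformizer, and $\alpha$ is an isomorphism from $F^n$ to the rational Tate module. An element $(d,g)\in D^\times\times\GL_n(F)$ sends this triple to $(\mathcal{H},\iota d^{-1},\alpha g^{-1})$, so the diagonal $F^\times$ acts trivially. There is a locally constant height function $\cM_K\to\Z$, which $(d,g)$ shifts by $\pm(v(d)-v_F(\det g))$.

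For $z\in F^\times\subset D^\times$ of positive valuation, put $X_K=(\cM_K/z^\Z)_C$. Its compactly supported cohomology with $\Z/\ell^j$-coefficients is finite, cf. \cite{HT}, \cite{Strauch}, and gives the $\ell$-adic cohomology in the limit. The following is \cite[Theorem VII.1.5]{HT}, rewritten for compact supports; see also \cite{Boyer} and \cite[Section 4]{Dat}.

\begin{thm}\label{LubinTate}
As a virtual representation of $D^\times\times\GL_n(F)\times W_F$,
\[
\sum_j(-1)^j\Big[\varinjlim_KH_c^j(X_K,\Ql)\Big]=\sum_{R=R_F(\rho,k)}\ \sum_{i=0}^{k-1}(-1)^{n-1+i}\,[R\otimes\Pi_{R,i}\otimes\rho\,\nu^{(n-k)/2+i}]\ .
\]
Here $R$ runs through $\Irr(D^\times/z^\Z)$, and $\Pi_{R,i}$ is an irreducible representation whose character on regular elliptic elements is $(-1)^{n-1+i}\,\Theta_{R^\vee}$.
\end{thm}

\begin{rem}
Other conventions attach the Weil group factor to $R^\vee$ instead of $R$. This has no effect on Theorem \ref{Descent}, as it only replaces $\phi$ by its dual.
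\end{rem}

From now on, $z=\varpi$. Identify $F^n$ with $E^m$, and let $s=(\gamma,\gamma)\in D^\times\times\GL_n(F)$. Then $s^e$ acts trivially on the tower. We write $\cM^E$ for the Lubin-Tate tower of $\GL_m(E)$.

\begin{prop}\label{FixedPoints}
Let $K$ be an open pro-$p$-subgroup of $\GL_n(F)$ normalized by $\gamma$, and let $K'=K\cap\GL_m(E)$. Forgetting the action of $\cO_E$ gives an isomorphism
\[
\bigsqcup_{x:E\hookrightarrow C}(\cM^E_{K'}/\varpi^\Z)\times_{\breve E,x}C\ \cong\ X_K^s\ ,
\]
where $x$ runs through the $F$-linear embeddings. It is equivariant for $B^\times$ and for the normalizer of $K$ in $\GL_m(E)$. The group $W_F$ permutes the summands transitively, and $W_E$ acts on the summand of the given embedding in the usual way.
\end{prop}

\begin{proof}
Since $s$ preserves the height and $\varpi$ does not, a fixed point in $X_K$ lifts to a fixed point in $\cM_K(C)$. The fibre of $\cM_\infty(C)$ above it is a $K$-torsor with a compatible action of $\Z/e$. As $e$ is prime to $p$, this torsor has a fixed point, which is unique up to $K'$.

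A triple $(\mathcal{H},\iota,\alpha)$ is fixed by $s$ if and only if some quasi-isogeny of $\mathcal{H}$ corresponds to $\gamma$ under both $\iota$ and $\alpha$. This means that $E=F(\gamma)$ acts on $\mathcal{H}$ up to isogeny, and that $\iota$ and $\alpha$ are $E$-linear. After an isogeny, the Tate module is $\alpha(\cO_E^m)$, so $\cO_E$ acts on $\mathcal{H}$. It acts on the one-dimensional Lie algebra through some embedding $x$. Thus the fixed triples are exactly the $C$-points of $\cM^E_\infty$ above the various $x$.

So our map is bijective on $C$-points. It is finite, because the locus in a deformation space to which given endomorphisms lift is closed, and the transition maps in both towers are finite. Its source is smooth, and so is its target, being the fixed locus of a finite group in characteristic $0$. Hence it is an isomorphism. The equivariance is clear. The two Weil descent data agree because both are defined by the $q$-Frobenius isogeny of $\mathbb{H}$.
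\end{proof}

Suppose that $s$ and $y$ are commuting automorphisms of a finite-dimensional $\Ql$-vector space $V$, and that the eigenvalues $\lambda$ of $y$ are $\ell$-adic units. Let $V_\lambda$ be the generalized eigenspaces, and let $[\lambda]$ be the Teichm\"uller lift of the reduction of $\lambda$. We put
\[
\tr^\flat(s,y|V)=\sum_\lambda[\lambda]\,\tr(s|V_\lambda)\ .
\]
This is additive in exact sequences.

\begin{lem}\label{Smith}
Let $K$ be as above, and let $y=(u,w,\tau)\in B^\times\times\GL_m(E)\times W_F$, where $w$ normalizes $K$. Then
\[
\sum_j(-1)^j\tr^\flat(s,y|H_c^j(X_K,\Ql))=\sum_j(-1)^j\tr^\flat(s,y|H_c^j(X_K^s,\Ql))\ .
\]
\end{lem}

\begin{proof}
We follow \cite[Section 3]{DL}. For $0\leq b\leq a$, let $X_b$ be the fixed locus of $s^{\ell^b}$. Proposition \ref{FixedPoints}, applied to the field $F(\gamma^{\ell^b})$, shows that $X_b$ has finite cohomology with $\Z/\ell^j$-coefficients. The same then holds for $Y=X_b\setminus X_{b-1}$, where $b\geq1$, and it suffices to show that each such $Y$ contributes $0$.

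The group $\Gamma=\Z/\ell^b$ acts freely on $Y$ through $s$. The quotient $Y/\Gamma$ exists because $X_b$ is an increasing union of $\Gamma$-stable affinoids. The direct image of $\Z/\ell^j$ on $Y/\Gamma$ is locally free over $\Z/\ell^j[\Gamma]$. By the projection formula and the finiteness of the cohomological dimension, \cite{Berkovich}, the complex $R\Gamma_c(Y,\Z/\ell^j)$ has finite Tor-dimension over this ring. So it is perfect. In the limit we get a perfect complex $M$ of $\Z_\ell[\Gamma]$-modules, on which $y$ acts in the derived category.

The endomorphism ring of $M$ is finite over $\Z_\ell$. After extending scalars to the ring of integers $\Lambda$ of a finite extension of $\mathbb{Q}_\ell$, the idempotents of $\Lambda[y]$ therefore split $M$ according to the eigenvalues of $y$ modulo $\ell$. Each summand is perfect over the local ring $\Lambda[\Gamma]$, hence represented by a bounded complex of finite free modules. As $s\neq1$ in $\Gamma$, its trace on each summand is zero.
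\end{proof}

\begin{proof}[Proof of Theorem \ref{Descent}]
Let $u,w\in B^\times$ have $\ell$-regular images in $H$, and assume that $L=F(\gamma w)$ has degree $n$. Then $L$ contains $E$, and we embed it $E$-linearly in $M_m(E)$. There are arbitrarily small open pro-$p$-subgroups $K$ normalized by $L^\times$. Take $K$ so small that $\gamma wK$ consists of regular elliptic elements.

We apply Lemma \ref{Smith} to $y=(u,w,\tau)$. Both $u$ and $w$ act on cohomology with finite order prime to $\ell$, so passing to Teichm\"uller lifts affects only the eigenvalues of $\tau$. Let $t_R$ and $t_{R'}$ be the Brauer characters of $\brec(R)$ and of $\Ind_{W_E}^{W_F}\brec(R')$. Theorem \ref{LubinTate}, for $F$ and for $E$, together with Proposition \ref{FixedPoints}, gives
\[
\sum_R\Theta_R(\gamma u)\,\Theta_{R^\vee}(\gamma wK)\,t_R(\tau)=\sum_{R'}\Theta_{R'}(\gamma u)\,\Theta_{R'^\vee}(\gamma wK')\,t_{R'}(\tau)\ .
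\]
Here the value of a character on a coset is its mean value over that coset, and both sums have finitely many nonzero terms.

Regard both sides as functions of $u$, and take the coefficient of $\phi$. By Lemma \ref{Finiteness}, the sums now run over finite sets that do not depend on $K$. Letting $K$ shrink, we get
\[
\sum_Rd(R,\phi)\,\Theta_{R^\vee}(\gamma w)\,t_R(\tau)=\sum_{R'}d(R',\phi)\,\Theta_{R'^\vee}(\gamma w)\,t_{R'}(\tau)\ .
\]
The elements of $B$ of degree $n$ over $F$ are dense, so this holds for all $\ell$-regular $w$. Now $\Theta_{R^\vee}$ is the complex conjugate of $\Theta_R$. Taking the coefficient of the complex conjugate of $\phi$ in the variable $w$ gives
\[
\sum_R|d(R,\phi)|^2\,t_R(\tau)=\sum_{R'}|d(R',\phi)|^2\,t_{R'}(\tau)\ .
\]
This holds for all $\tau\in W_F$, and irreducible Brauer characters are linearly independent.
\end{proof}

\section{Descent of characters: Harmonic analysis}

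We keep the notation of Section \ref{Geometry}, and assume in addition that $\ell\nmid m(q-1)$. In particular, $\ell$ is odd. As $v(\varpi_E)=m$, we may choose $\gamma$ with $v(\gamma)\equiv1\bmod e$.

Let $\delta$ be the unramified character of $W_F$ with value $(\frac qe)$ on Frobenius. By Zolotarev's lemma, $\delta=\det\Ind_{W_E}^{W_F}1$. We have
\begin{equation}\label{Congruences}
\nu^{(e-1)/2}\equiv\delta\ ,\qquad A_k\otimes\Ind_{W_E}^{W_F}1\equiv A_{ke}\mod\ell\ .
\end{equation}
The first congruence is Euler's criterion. For the second, $W_F$ acts on the embeddings of $E$ by affine transformations of $\Z/e$, with linear part $\nu^{-1}$. So the Brauer character of $\Ind1$ is $e$ where $\nu\equiv1$, and $1$ elsewhere. Since $\nu^e\equiv\nu$, the claim follows.

We consider two kinds of pairs $(R,R')$ of representations of $D^\times$ and $B^\times$.
\begin{enumerate}
\item[(BC)] Here $\rho$ is a totally ramified representation of $W_F$ of dimension $r$, we have $m=rk$ with $k$ prime to $\ell-1$, and
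\[
R=R_F(\rho\otimes\delta^{r-1},ke)\ ,\qquad R'=R_E(\rho|_{W_E},k)\ .
\]
\item[(AI)] Here $\rho$ is an $m$-dimensional representation of $W_E$ such that $\Ind_{W_E}^{W_F}\rho$ is totally ramified, we have $k=1$, and
\[
R=R_F(\Ind_{W_E}^{W_F}\rho\otimes\delta^m,1)\ ,\qquad R'=R_E(\rho,1)\ .
\]
\end{enumerate}
In both cases $\rho|_{I_E}$ is irreducible. For (BC), this is because $I_E$ is normal in $I_F$, of index prime to $r$. Moreover $k$ is odd, and $\ell\nmid q^{ke}-1$ because $ke$ is prime to $\ell-1$. So the lemmas of Section 2 apply to both $R$ and $R'$.

\begin{prop}\label{OneStep}
In both cases, $\Theta_R(g)=\epsilon_0\,\Theta_{R'}(g)$ for all prime $g\in B^\times$, where $\epsilon_0=\pm1$ satisfies
\[
\epsilon_0\equiv(\dim R)_p/(\dim R')_p\mod\ell\ .
\]
\end{prop}

\begin{proof}
The central characters of $R$ and $R'$ agree on $F^\times$. Indeed, their ratio is $\delta^{(r-1)rke}=1$ in the first case and $\delta^{m+m^2e}=1$ in the second. Twisting $\rho$ by an unramified character multiplies $\Theta_R$ and $\Theta_{R'}$ by the same function on $B^\times$. We may therefore assume that $R\in\Irr(G)$ and $R'\in\Irr(H)$. From (\ref{RecFormula}) and (\ref{Congruences}), we get
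\begin{equation}\label{Match}
[\brec(R)]=[\Ind_{W_E}^{W_F}\brec(R')]\ .
\end{equation}
By Lemma \ref{DivisionAlgebra}(iv), $\overline{R'}$ is irreducible. Let $\phi$ be its Brauer character.

\emph{Step 1. For $R_1\in\Irr(G)$, we have $d(R_1,\phi)\neq0$ if and only if $R_1$ is a twist of $R$ by an unramified character of $\ell$-power order.}

The group $H$ has $e$ unramified characters of $\ell$-power order. By Lemma \ref{DivisionAlgebra}(iv) and (\ref{Match}), Theorem \ref{Descent} reads
\[
\sum_{R_1}|d(R_1,\phi)|^2\,[\brec(R_1)]=e\,[\brec(R)]\ .
\]
If $d(R_1,\phi)\neq0$, then all constituents of $\brec(R_1)$ occur in $\brec(R)$. Lemma \ref{GaloisRigid}(ii) shows that $R_1=R\otimes\chi$ with $\chi$ unramified.

Write $\brec(R)=\beta\otimes\overline{A}_{k'}$, where $\beta$ is irreducible on $I_F$, and $k'$ is $ke$ or $1$. The unramified twists of $\beta$ are pairwise distinct. So the displayed formula says that, in the real group ring of $\bar{\mathbb{F}}_\ell^\times$, the element $\sum_{i<k'}[q^i]$ is a convex combination of its translates by those $\overline\chi(\varpi)$ that occur. The Euclidean norm is strictly convex, so each of these translates equals the element itself. Its image $\sum_{i<k'}q^i$ in $\bar{\mathbb{F}}_\ell$ is nonzero, hence $\overline\chi=1$.

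At least one $\chi$ occurs. For $\chi$ of $\ell$-power order, $d(R\otimes\chi,\phi)=\chi(\gamma)d(R,\phi)$, so all of them do.

\emph{Step 2. If $d(R,\phi_1)\neq0$, then $\phi_1=\phi$.}

By Theorem \ref{Descent} for $\phi_1$, there is some $R''\in\Irr(H)$ whose reduction contains $\phi_1$ and such that $\Ind\brec(R'')$ has a constituent in common with (\ref{Match}). Restricting to $I_E$, we see that $\brec(R'')$ contains the conjugate $\overline\rho^{\,x}$ of $\overline\rho|_{I_E}$ by some $x\in I_F/I_E$.

In case (BC), all these conjugates are equal. In case (AI), they are pairwise distinct, by Lemma \ref{GaloisRigid}(i) applied to $\Ind\rho$. In that case $\overline\rho^{\,x}$ has the same dimension as $\brec(R'')$, so it is stable under $W_E$. This forces $x^q=x$, hence $x=1$.

In both cases, Lemma \ref{GaloisRigid}(ii) now gives $R''=R'\otimes\chi$ with $\chi$ unramified. Therefore $\phi_1$ is the Brauer character of $R'\otimes\chi$. Step 1, applied to the pair $(R\otimes\chi,R'\otimes\chi)$, shows that $\chi$ has $\ell$-power order. So $\phi_1=\phi$.

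By these two steps, there is a constant $c\neq0$ with
\begin{equation}\label{Proportional}
\Theta_R(\gamma u)=c\,\Theta_{R'}(\gamma u)\qquad\text{for all $\ell$-regular }u\in H\ .
\end{equation}
Every prime $g\in B^\times$ has the form $\gamma u$. Indeed, the field $L=F(g)$ is totally ramified of degree $n$ and contains $E$. As $\ell\nmid p(q-1)$, the valuation identifies the $\ell$-primary part of $L^\times/\varpi^\Z$ with $\Z/e$, and $v(\gamma^{-1}g)\equiv0\bmod e$. It remains to compute $c$.

\emph{Step 3. We have $c=\epsilon_0\zeta$, with $\epsilon_0$ as in the statement and $\zeta^e=1$.}

The group generated by $\gamma$ acts on the pro-$p$-group $U_D$, with fixed group $U_B$. Glauberman's correspondence, \cite[Theorems 13.1, 13.6]{Isaacs}, is a bijection $\eta\mapsto\eta^*$ from the $\gamma$-stable irreducible characters of $U_D$ to the irreducible characters of $U_B$. Any extension of $\eta$ to $\langle\gamma\rangle U_D$ satisfies
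\[
\eta(\gamma u)=\zeta_\eta\epsilon_\eta\,\eta^*(u)\qquad(u\in U_B)\ ,
\]
where $\zeta_\eta^e=1$ and $\epsilon_\eta=\pm1$. Taking $u=1$ gives $\epsilon_\eta\,\eta^*(1)\equiv\eta(1)\bmod\ell$.

By Lemma \ref{DivisionAlgebra}(ii), for $u\in U_B$ the left-hand side of (\ref{Proportional}) is $\sum\zeta_\eta\epsilon_\eta\eta^*(u)$, summed over the $\gamma$-stable constituents $\eta$ of $R|_{U_D}$. These have dimension $(\dim R)_p$. The right-hand side is $c$ times an $e$-th root of unity times a sum of distinct irreducible characters of dimension $(\dim R')_p$. Comparing coefficients proves the claim.

\emph{Step 4. We have $\zeta=1$.}

Let $\alpha$ be an automorphism of $\mathbb{C}$ which inverts the roots of unity of $\ell$-power order and fixes those of order prime to $\ell$. It fixes $\sqrt p$. Hence it commutes with $\sigma$, cf. \cite{HenniartNatural}, and with the formation of $R_F(\rho,k)$. So $(R^\alpha,R'^\alpha)$ is the pair attached to $\rho^\alpha$, and its constant is $c^\alpha$.

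On the other hand, $\alpha$ fixes all Brauer characters. So $R^\alpha$ is an unramified twist of $R$ by Step 1, and $R'^\alpha$ is an unramified twist of $R'$ by Lemma \ref{DivisionAlgebra}(iv). Using the first fact in case (BC) and the second in case (AI), we see that $\rho^\alpha$ is an unramified twist of $\rho$. Such a twist does not change $c$. Therefore $c^\alpha=c$, that is, $\zeta^{-1}=\zeta$. As $e$ is odd, $\zeta=1$.
\end{proof}

In the next two proofs, we use that $n\equiv m\bmod2$, so that the signs in the two Jacquet-Langlands correspondences cancel.

\begin{proof}[Proof of Theorem \ref{MainAI}]
In case (AI), Lemma \ref{DivisionAlgebra}(i) gives
\[
\epsilon_0\equiv q^{(s(\Ind\rho)-s(\rho))/2}\,q^{-m(e-1)/2}\equiv q^{(s(\Ind\rho)-s(\rho))/2}\Big(\frac qe\Big)^m\mod\ell\ .
\]
Removing the twist by $\delta^m$ from $R$ multiplies its character on prime elements by $(\frac qe)^m$.
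\end{proof}

\begin{proof}[Proof of Theorem \ref{MainBC}]
We first check that $\epsilon_0=1$ in case (BC). Since $E/F$ is tame, $s(\rho|_{W_E})=e\,s(\rho)$. By Lemma \ref{DivisionAlgebra}(i),
\[
\epsilon_0\equiv q^{\frac{e-1}2\,k\,(ke\,s(\rho)-r+1)}\equiv\Big(\frac qe\Big)^{s(\rho)-r+1}\mod\ell\ .
\]
The same lemma, applied to $R_F(\rho,1)$, shows that $q^{(s(\rho)-r+1)/2}$ is rational. So either $s(\rho)-r+1$ is even or $q$ is a square, and $\epsilon_0=1$.

Now take $\pi$, $m$ and $e$ as in the theorem, so that $e$ need not be a prime power. As $e$ is prime to $m$, the representation $\sigma(\pi)$ is irreducible on $I_E$. Let $\ell$ be the \emph{smallest} prime factor of $e$. Write $e=e_1k$, where $e_1$ is the $\ell$-part, and let $E_1\subset E$ be the subextension of degree $e_1$. Then $k$ is prime to $\ell(\ell-1)$. So Proposition \ref{OneStep} applies to $E_1/F$, with $r=m$, and gives
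\[
\Theta_{\St_e(\pi)}(g)=\Big(\frac q{e_1}\Big)^{m-1}\Theta_{\St_k(\pi_{E_1})}(g)
\]
for prime $g\in\GL_{mk}(E_1)$. We conclude by induction, applied to $E/E_1$.
\end{proof}

\section{Uniqueness of the correspondence}

We prove Theorem \ref{MainUnique}(a). The Local Langlands Correspondence is a functorial extension of class-field theory compatible with central characters, \cite{Scholze}, and we have shown that it satisfies the two identities. Let $\sigma'$ be another rule with these properties.

By \cite[Theorem 12.3]{Scholze}, we have $\sigma'=\Psi\circ\sigma$, where for each $F$, the map $\Psi$ is a permutation of the irreducible representations of $W_F$, extended additively. It preserves dimensions and determinants, fixes characters, and commutes with twisting. By (ii) and (iv), it commutes with restriction along cyclic extensions of prime degree. We show that $\Psi(\rho)=\rho$ for irreducible $\rho$, by induction on $\dim\rho$ and for all $F$ at once. Let $\dim\rho>1$.

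\emph{Case 1: $\rho=\Ind_{W_E}^{W_F}\rho_0$ with $E/F$ cyclic of prime degree.} Then $\Psi(\rho)|_{W_E}$ contains $\Psi(\rho_0)=\rho_0$. Frobenius reciprocity gives $\Psi(\rho)=\rho$.

This covers all $\rho$ that are not totally ramified, as these are induced from an unramified extension. For the others, let $T$ be as in Lemma \ref{GaloisRigid}(i). Then $\dim\rho$ is $[T:F]$ times a power of $p$.

\emph{Case 2: $T\neq F$.} Let $\ell$ be a prime factor of $[T:F]$. If $\ell$ divides $q-1$, the subextension of degree $\ell$ is cyclic, and we are in Case 1. Otherwise, let $E\subset T$ be the subextension whose degree is the $\ell$-part of $[T:F]$. Then $\rho=\Ind_{W_E}^{W_F}\rho_0$ for some $\rho_0$ of dimension prime to $\ell$. By induction, there is a supercuspidal $\pi$ with $\sigma(\pi)=\sigma'(\pi)=\rho_0$. By the identity of Theorem \ref{MainAI}, the representations $\sigma^{-1}(\rho)$ and $\sigma'^{-1}(\rho)$ both have character $\epsilon\Theta_\pi$ on prime elements of $\GL_m(E)$, with the same $\epsilon$.

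These elements meet every prime conjugacy class of $\GL_n(F)$, where $n=\dim\rho$. Indeed, as $\ell\nmid p(q-1)$, the field $E$ is up to isomorphism the only totally ramified extension of its degree, so it embeds in every totally ramified extension of degree $n$. Lemma \ref{DivisionAlgebra}(iii) now shows that the two representations coincide.

\emph{Case 3: $T=F$.} Now $\rho|_P$ is irreducible, and $\dim\rho$ is a power of $p$. Let $E/F$ be any extension of prime degree $\ell\neq p$. We claim that
\[
\Psi(\rho|_{W_E})=\Psi(\rho)|_{W_E}\ .
\]
This is known if $E/F$ is cyclic. If not, it is totally ramified and $\ell\nmid q-1$. Then the identity of Theorem \ref{MainBC} and Lemma \ref{DivisionAlgebra}(iii) show that $\sigma$ and $\sigma'$ define the same base change of $\sigma^{-1}(\rho)$, which is the claim.

Suppose that $\Psi$ fixes $\rho|_{W_E}$. As $\rho|_P$ is irreducible, we get $\Psi(\rho)=\rho\otimes\chi$ for a character $\chi$ trivial on $W_E$. Its order divides $\ell$. Comparing determinants, its order is also a power of $p$. So $\Psi$ fixes $\rho$.

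We may therefore replace $F$ by any extension of prime degree $\ell\neq p$, and repeat. The projective image of $\rho$ is finite. After finitely many totally ramified steps, the image of inertia in it is a $p$-group. After finitely many unramified steps, the whole projective image is a $p$-group. The image of $\rho$ is then nilpotent, so $\rho$ is induced from a cyclic extension of degree $p$, and Case 1 applies. \qed

\section{An exotic correspondence}

We prove Theorem \ref{MainUnique}(b). Let $\ell$ be a prime factor of $(p^p-1)/(p-1)$. Then $p$ has order exactly $p$ modulo $\ell$. Let $\eta$ be an unramified character of $W_{\mathbb{Q}_p}$ of order $p$. Its restriction to $W_F$ is trivial if and only if $F$ contains the $\ell$-th roots of unity.

Let $N_F$ be the closed subgroup of $I_F$ generated by its Sylow pro-$\ell$-subgroups. It is normal in $W_F$. Call an irreducible representation $\rho$ of $W_F$ \emph{special} if the irreducible constituents of $\rho|_{N_F}$ have dimension divisible by $p$. Put
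\[
\Psi(\rho)=\begin{cases}\rho\otimes\eta&\text{if $\rho$ is special,}\\ \rho&\text{otherwise,}\end{cases}
\]
extend $\Psi$ additively, and let $\sigma'=\Psi\circ\sigma$.

This rule is natural in $F$. Characters are not special, twisting preserves the property of being special, and $\Psi$ does not change the restriction to inertia. Hence $\sigma'$ satisfies (i), (ii), (iii) and (v). It is compatible with central characters, because special representations have dimension divisible by $p$.

For (iv), let $F'/F$ be cyclic of prime degree. If $F'$ contains the $\ell$-th roots of unity, then $\eta$ is trivial on $W_{F'}$, and both $\Psi(\rho)|_{W_{F'}}$ and $\Psi(\rho|_{W_{F'}})$ equal $\rho|_{W_{F'}}$. If it does not, then $F'/F$ cannot be ramified of degree $\ell$. So $I_{F'}$ is normal in $I_F$ of index prime to $\ell$, and $N_{F'}=N_F$. The constituents of $\rho|_{W_{F'}}$ are then special exactly when $\rho$ is. This proves (iv).

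It remains to see that $\sigma'\neq\sigma$. The group $N_F\cap P$ is nontrivial. Otherwise, $N_F$ would centralize $P$. Take a totally ramified $E/F$ of degree $\ell$, and a character of $W_E$ of Swan conductor $1$. Its restriction to $P$ would be stable under $N_FI_E=I_F$, and so would extend to a character of $I_F$ of Swan conductor $1/\ell$. This contradicts the Hasse-Arf theorem.

As $P$ is a free pro-$p$-group of infinite rank, its nontrivial closed normal subgroup $N_F\cap P$ is nonabelian. It thus has an irreducible representation of dimension divisible by $p$, and every irreducible representation of $W_F$ containing this one is special.

We need a special representation which is moreover not fixed by $\eta$. Take $F=\mathbb{Q}_p$ and a special $\rho$ with finite image. Let $\tau\in W_F$ be a Frobenius element. We may choose $\rho$ so that $\tr\rho$ does not vanish identically on $\tau I_F$, as the following construction shows. Put $E=F(p^{1/\ell})$, and let $k=\mathbb{F}_p(\mu_\ell)$, a field of degree $p$ over $\mathbb{F}_p$. Let $\Delta=\mu_\ell\rtimes\mathrm{Gal}(k/\mathbb{F}_p)$, which is the Galois group of the normal closure $\tilde E$ of $E$. Let $V=k\oplus k^*$ with its natural action of $\Delta$ and its natural symplectic form, where $k^*$ is the $\mathbb{F}_p$-dual of $k$.

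By local class-field theory, every $\mathbb{F}_p[\Delta]$-module quotient of $\tilde E^\times/p$ is the Galois group of an abelian extension of $\tilde E$. The logarithm and the normal basis theorem show that the part of $\tilde E^\times/p$ without $\mu_\ell$-invariants is the corresponding part of $\mathbb{F}_p[\Delta]$. That part is semisimple and contains each of its simple modules $p\geq2$ times, so $V$ is a quotient of it. As $V^{\mu_\ell}=0$, the resulting Galois group over $F$ is $V\rtimes\Delta$, and $V$ is the image of $P$.

The Heisenberg representation of $V$ on functions on $k$, with $\Delta$ acting by permutations, is a projective representation of $V\rtimes\Delta$. By Tate's theorem, it lifts to a representation $\rho$ of $W_F$. It has dimension $p^p$ and is irreducible on $P$. The image of $N_F$ in $V\rtimes\Delta$ is the normal closure of $\mu_\ell$, which contains $V$. So $\rho$ is irreducible on $N_F$, and hence special. Being irreducible on inertia, it is not isomorphic to $\rho\otimes\eta$. Therefore $\sigma'\neq\sigma$. \qed

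\end{document}
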